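\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Unfolded linear systems of Poincar\'e rank 1]{A short proof of the classification and realization theorems for unfolded linear differential systems of Poincar\'e rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambert and Rousseau classified the generic unfoldings of a nonresonant irregular singularity of Poincar\'e rank $1$ by their formal invariants and unfolded Stokes matrices, and determined which invariants occur. We give a short proof of both results, in every dimension and with no hypothesis on the Stokes matrices. One integral equation on a strip yields the invariants. The classification then follows from the theorem on elementary divisors over $\C\{\eps\}$, which also shows that it suffices to compare the invariants along one sequence of parameter values. The realization is deduced from the case $\eps=0$ by a contraction in finite dimension and a classical splitting lemma.
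\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the analytic classification of germs of families
\begin{equation}\label{E:family}
(x^2-\eps)\,y'=B(\eps,x)\,y,\qquad y\in\C^n,
\end{equation}
where $B$ is holomorphic at the origin and $B(0,0)$ has distinct eigenvalues. For $\eps=0$, the origin is a nonresonant irregular singular point of Poincar\'e rank $1$. For $\eps\neq0$, it is replaced by two Fuchsian points. By Weierstrass preparation, every generic one-parameter unfolding of such a singularity can be written in this form.

At $\eps=0$, the classification by a formal normal form and Stokes matrices is classical \cite{BJL,Si}. A.~Glutsyuk \cite{Gl} recovered the Stokes matrices as limits of transition matrices of the unfolding, in sectors of the parameter that avoid the resonances. C.~Lambert and C.~Rousseau \cite{LR} covered a full neighborhood of $\eps=0$ by means of mixed bases of solutions, which are attached to both singular points; see also L.~Parise \cite{Pa}. They proved that a model system and a class of unfolded Stokes matrices form a complete system of invariants. They also proved that these data come from a family \eqref{E:family} exactly when they satisfy an auto-intersection relation.

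The proof in \cite{LR} obtains the bases from invariant manifolds of Riccati systems over spiraling domains. Its classification step requires a preliminary decomposition of the systems into indecomposable blocks. Its realization step uses a summable representative of the invariants and two Cartan iterations, whose terms are compared for the two determinations of $\sqrt\eps$. J.~Hurtubise, Lambert and Rousseau \cite{HLR} extended the classification to any rank, using flags of solutions given by Levinson's theorem. Hurtubise and Rousseau \cite{HR} extended the realization, using normalized rational systems on the Riemann sphere with auxiliary singular points.

We give a shorter proof of the two theorems of \cite{LR}. It rests on two arguments that we have not found in this literature. First, the conjugacies between two families solve a linear problem that is holomorphic in $\eps$. Hence a limit of conjugacies along a sequence $\eps_k\to0$ extends to a holomorphic family of conjugacies. This adapts the method of W.~Wasow \cite{Wa} and S.~Friedland \cite{Fr} for the holomorphic similarity of matrices, and it removes all discussion of blocks and automorphisms. Second, the realization over a sector in $\eps$ needs no Riemann--Hilbert problem for $\eps\ne0$. Take a family of singularities at $\eps=0$ parametrized by their own Stokes matrices, and unfold it. The map sending the parameter to the unfolded Stokes matrices is close to the identity, so it can be inverted.

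The remaining ideas are borrowed. The integral equation is Levinson's \cite[Ch.~3]{CL}, whose relevance here comes from \cite{HLR}. We solve it on slanted strips like those of \cite{LR} and of M.~Klime\v s \cite{K1}. Reading the auto-intersection relation as a conjugacy of monodromy groups is the point of view of \cite{HR}. The plan of realizing over a sector and then correcting to a uniform family is that of \cite{LR}. No result on unfoldings is used in our proofs.

Section \ref{S:zero} contains what we need at $\eps=0$, and Section \ref{S:prenormal} introduces the prenormal form. In Section \ref{S:inv} we construct the invariants and prove the classification theorem (Theorem \ref{T:class}). Section \ref{S:real} proves the realization theorem (Theorem \ref{T:global}). All statements concern germs, and we reduce radii without changing notation. We write $\D_r=\{|x|<r\}$, and the norm of a matrix is its largest absolute row sum.

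\section{Stokes matrices and their realization, $\eps=0$}\label{S:zero}

Let $\Lambda_0=\diag(\lambda_1,\dots,\lambda_n)$ and $\Lambda_1$ be diagonal, with $\Re\lambda_1>\dots>\Re\lambda_n$. Fix $\beta\in(0,\frac\pi2)$ such that
\begin{equation}\label{E:beta}
\Re\big(e^{i\theta}(\lambda_i-\lambda_j)\big)>0\qquad\text{for } i<j,\ |\theta|\le\beta .
\end{equation}
We cover a punctured disk by the sectors
\[
\Omega_D=\{-\pi-\beta<\arg x<\beta\},\qquad \Omega_U=\{-\beta<\arg x<\pi+\beta\}.
\]
Their intersection has a right component $\Omega_R$ and a left component $\Omega_L$. Let $F_s$ be the branch of $x^{\Lambda_1}e^{-\Lambda_0/x}$ on $\Omega_s$, $s=D,U$. Let $\mathcal N\simeq\C^{n(n-1)}$ be the space of pairs $(C_R,C_L)$ of unipotent matrices, with $C_R$ upper and $C_L$ lower triangular. We quote the sectorial normalization theorem.

\begin{theorem}[\cite{Si}, {\cite[\S\S20--21]{IY}}]\label{T:sibuya}
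Let $R(x)$ be holomorphic at $0$. For $s=D,U$, there is a unique holomorphic matrix $H_s$ on $\Omega_s$, tending to $I$ at $0$, such that $H_sF_s$ solves
\begin{equation}\label{E:zero}
x^2y'=(\Lambda_0+\Lambda_1x+x^2R(x))\,y .
\end{equation}
On $\Omega_l$, $l=R,L$, one has $H_D^{-1}H_U=F_DC_lF_D^{-1}$ with $(C_R,C_L)\in\mathcal N$.
\end{theorem}

The $C_l$ are the \emph{Stokes matrices}. Since $F_U=F_D$ on $\Omega_R$ and $F_U=F_De^{2\pi i\Lambda_1}$ on $\Omega_L$, the monodromy of $H_DF_D$ along a positive circle is
\begin{equation}\label{E:M0}
C_L\,e^{2\pi i\Lambda_1}\,C_R^{-1}.
\end{equation}

The next lemma is a form of the Malgrange--Sibuya theorem \cite{Ma,Si}. We include its standard proof by the $\bar\partial$-equation. It will be used once in the variable $x$ and once in the variable $\eps$.

\begin{lemma}\label{L:split}
Let $U_1,U_2$ be open sectors of opening less than $2\pi$ covering a punctured disk $0<|z|<\rho$. Let $g(z,w)$ be a holomorphic matrix for $z\in U_1\cap U_2$ and $w$ in a ball. Suppose that $g=I+O(z^{k+1})$ uniformly in $w$, with $k=0$ or $1$. After reducing $\rho$, there are invertible holomorphic matrices $h_s(z,w)$, $z\in U_s$, such that $h_1=h_2\,g$ and $h_s=I+o(z^k)$ uniformly in $w$.
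\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ of $\arg z$, equal to $0$ near the complement of $U_2$ and to $1$ near the complement of $U_1$. On $U_1\cap U_2$, put $\Theta_1=I+\chi(g-I)$ and $\Theta_2=\Theta_1g^{-1}$, and extend $\Theta_s$ by $I$ to $U_s$. Then $\Theta_s=I+O(z^{k+1})$. The matrix $\omega=-(\bar\partial\Theta_s)\Theta_s^{-1}$ is independent of $s$, and it is $O(z^k)$ because $\bar\partial\chi=O(1/z)$.

For a bounded function $\varphi$ on $\D_\rho$, the Cauchy transform
\[
\mathcal C\varphi(z)=\frac1\pi\int_{\D_\rho}\frac{\varphi(\zeta)}{z-\zeta}\,dA(\zeta)
\]
satisfies $\bar\partial\mathcal C\varphi=\varphi$ and $|\mathcal C\varphi|\le2\rho\sup|\varphi|$. Its modulus of continuity depends only on $\rho$ and $\sup|\varphi|$. So for small $\rho$ the equation $u=I+z^k\,\mathcal C(z^{-k}u\omega)$ has a solution close to $I$, given by a Neumann series. It is holomorphic in $w$ and satisfies $\bar\partial u=u\omega$. Moreover, $u=I+z^kv(w)+o(z^k)$ uniformly in $w$, with $v$ small and holomorphic. Since $\bar\partial(u\Theta_s)=0$, we can take $h_s=(I+z^kv)^{-1}u\,\Theta_s$.
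\end{proof}

\begin{proposition}\label{P:versal}
Let $c^0\in\mathcal N$. There is a bounded holomorphic matrix $R(c,x)$, defined for $c$ in a ball around $c^0$ and for small $x$, such that the system \eqref{E:zero} with $R=R(c,\cdot)$ has Stokes matrices $c$.
\end{proposition}

\begin{proof}
For $c=(c_R,c_L)$, put $g=F_Dc_lF_D^{-1}$ on $\Omega_l$. By \eqref{E:beta}, $g-I$ is exponentially small as $x\to0$. Lemma \ref{L:split} with $k=1$ gives $H_U=H_Dg$ and $H_s=I+o(x)$. On each $\Omega_l$, the matrices $H_sF_s$ differ by a constant right factor. Hence $B=x^2(H_sF_s)'(H_sF_s)^{-1}$ is holomorphic on the punctured disk. By Cauchy's estimates on slightly narrower sectors,
\[
B-\Lambda_0-\Lambda_1x=x^2H_s'H_s^{-1}+[H_s-I,\Lambda_0+\Lambda_1x]\,H_s^{-1}=o(x).
\]
The left side is therefore of the form $x^2R(c,x)$ with $R$ holomorphic, and bounded on a smaller disk.
\end{proof}

\section{The prenormal form and the model}\label{S:prenormal}

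Two families \eqref{E:family} are \emph{analytically equivalent} if one is carried to the other by a change $y\mapsto P(\eps,x)y$, with $P$ holomorphic and invertible at the origin. After a rotation $(\eps,x)\mapsto(e^{2i\alpha}\eps,e^{i\alpha}x)$, we can number the eigenvalues $\lambda_j$ of $B(0,0)$ as in Section \ref{S:zero}.

Since these eigenvalues are distinct, $B(\eps,x)$ is diagonalized by a holomorphic matrix. Use this matrix as a change of unknown, and divide the eigenvalues by $x^2-\eps$. This gives the \emph{prenormal form} of \cite{LR}:
\begin{equation}\label{E:pre}
(x^2-\eps)y'=\big(\Lambda(\eps,x)+(x^2-\eps)R(\eps,x)\big)y,\qquad
\Lambda=\Lambda_0(\eps)+\Lambda_1(\eps)x,
\end{equation}
with $\Lambda=\diag(\lambda_j(\eps,x))$ and $\lambda_j(0,0)=\lambda_j$. The system with $R=0$ is the \emph{model}; its coefficients are the formal invariants. It is determined by the eigenvalues of $B(\eps,\pm\sqrt\eps)$, so equivalent families have the same model. We now fix $\Lambda$. We choose $r$ and $\kappa>0$ so that $R$ is bounded for $|x|<r$ and small $\eps$, and so that on this set
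\begin{equation}\label{E:kappa}
\Re\big(e^{i\theta}(\lambda_i-\lambda_j)(\eps,x)\big)\ge\kappa\qquad\text{for } i<j,\ |\theta|\le\beta.
\end{equation}

The residue at a singular point $\xi=\pm\sqrt\eps\neq0$ is $\mathcal U=\Lambda(\eps,\xi)/2\xi$. We call $\eps$ \emph{nonresonant} if, at both points, the diagonal entries of $\mathcal U$ are distinct modulo $\Z$. The resonant values are isolated in the punctured disk.

\begin{lemma}\label{L:fuchs}
Fix a nonresonant $\eps$, and let $W^1,W^2$ be fundamental matrices of two systems \eqref{E:pre}. If $W^2(W^1)^{-1}$ is single-valued around a singular point $\xi$, then it is holomorphic and invertible at $\xi$.
\end{lemma}

\begin{proof}
By the theory of nonresonant Fuchsian points \cite[Ch.~4]{CL}, $W^i=\Phi_i(x)(x-\xi)^{\mathcal U}K_i$, with $\Phi_i$ holomorphic and invertible at $\xi$ and $K_i$ constant. The hypothesis says that $K=K_2K_1^{-1}$ commutes with $e^{2\pi i\mathcal U}$. So $K$ is diagonal, and $W^2(W^1)^{-1}=\Phi_2K\Phi_1^{-1}$.
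\end{proof}

\section{The complete system of invariants}\label{S:inv}

\subsection{The sector of parameters}
Fix any $\gamma\in(0,\beta)$. We write $\eps=a^2$, with $a$ in
\[
S=\{0<|a|<\rho,\ |\arg a|<\tfrac\pi2+\gamma\},
\]
and we put $x_R=a$ and $x_L=-a$. In terms of $\eps$, the sector $S$ has opening greater than $2\pi$. Its auto-intersection $S_\cap$ consists of the values of $\eps$ with two square roots in $S$. These roots are denoted by $\bar a$, where $|\arg\bar a+\frac\pi2|<\gamma$, and $\tilde a=-\bar a$. For a function $f$ on $S$, we write $\bar f=f(\bar a)$ and $\tilde f=f(\tilde a)$. Here the bar is not complex conjugation.

\begin{definition}
A function on $S$ is \emph{tame} if it is holomorphic, has a finite limit at $0$, and satisfies $\bar f-\tilde f=O(\eps)$ on $S_\cap$.

A \emph{collection} is a holomorphic map $(C_R,C_L):S\to\mathcal N$ with a finite limit at $0$. Two collections are \emph{equivalent} if $C'_l=KC_lK^{-1}$ for $l=R,L$, where $K$ is a tame diagonal matrix with invertible limit.
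\end{definition}

Holomorphic germs in $\eps$ are tame. So is any function of tame functions that is holomorphic near their limits.

\subsection{The time variable and the monodromy}
The equation $\dot x=x^2-\eps$ has the solution
\[
x(t)=-a\coth(at),\qquad \dot x=\frac{a^2}{\sinh^2(at)} .
\]
It depends only on $\eps$ and tends to $-1/t$ as $a\to0$. With $p=\pi i/a$, it identifies $(\C\setminus p\Z)/p\Z$ with $\C\setminus\{\pm a\}$. Let $\Delta(t)$ be the distance from $t$ to $p\Z$. From $|\sinh(u+iv)|^2=\sinh^2u+\sin^2v$ we get $|\sinh(at)|\ge\frac2\pi|a|\Delta(t)$, whence
\begin{equation}\label{E:xdot}
|\dot x|\le4/\Delta^2,\qquad |x|\le|a|+2/\Delta .
\end{equation}

Take $N$ large and then $\rho$ small. The \emph{holes} are the closed disks of radius $N$ centered on $p\Z$. Outside them, $|x|<r$. Removing the holes from the half-planes $\Re(at)<0$ and $\Re(at)>0$ gives domains $\Pi_R$ and $\Pi_L$. In $\Pi_l$, we have $x\to x_l$ as $|\Re(at)|\to\infty$. The \emph{gate} is the part of the segment $(-p,0)$ outside the holes. The union $\Gamma$ of $\Pi_R$, $\Pi_L$ and the gate is simply connected. It contains $t_0=-2iN/\cos\beta$, and we take $x_0=-1/t_0$ as base point in the $x$-plane. A solution near $x_0$ lifts to a neighborhood of $t_0$ and extends to $\Gamma$.

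The \emph{monodromy matrices} $m_R,m_L$ of a fundamental matrix $W$ are defined by
\[
W(t-p)=W(t)\,m_l\qquad\text{on }\Pi_l .
\]
They correspond to a negative loop around $x_R$ and a positive loop around $x_L$, which generate the fundamental group of $\D_r\setminus\{\pm a\}$. The restrictions of $W$ to $\Pi_R$ and $\Pi_L$ agree across the gate. Across the translate of the gate by $p$, we therefore have $W|_{\Pi_R}\,m_R=W|_{\Pi_L}\,m_L$. The clockwise circle $|t|=|t_0|$ leaves $\Gamma$ only there, passing from $\Pi_R$ to $\Pi_L$. Hence the monodromy of $W$ along the positive circle $|x|=|x_0|$ is
\[
M=m_Lm_R^{-1}.
\]

The model has the solution
\[
F=\diag(f_1,\dots,f_n)=e^{\Lambda_0(\eps)t}\,(-a/\sinh at)^{\Lambda_1(\eps)},
\]
where we take the branch that tends to $F_D$ near $t_0$ as $a\to0$. Near $t_0$ it depends only on $\eps$. Letting $x\to x_l$ in $\dot F=\Lambda F$, we find its monodromy matrices:
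\begin{equation}\label{E:D}
D_l=e^{-p\Lambda(\eps,x_l)},\qquad D_LD_R^{-1}=e^{2\pi i\Lambda_1(\eps)}.
\end{equation}
The parameter is nonresonant exactly when each $D_l$ has distinct eigenvalues.

\subsection{The mixed basis and the unfolded Stokes matrices}

\begin{definition}
A fundamental matrix $W$ of \eqref{E:pre} is a \emph{mixed basis} if $m_l=C_lD_l$ with $(C_R,C_L)\in\mathcal N$. It is \emph{normalized} if the diagonal entries of $H=WF^{-1}$ equal $1$ at $t=-p/2$, that is, at $x=0$.
\end{definition}

For a mixed basis, we have
\begin{equation}\label{E:gauss}
M=C_L\,e^{2\pi i\Lambda_1(\eps)}\,C_R^{-1}.
\end{equation}
This is the Gauss decomposition of $M$. Its factors are holomorphic functions of $M$ on the open set where the leading principal minors do not vanish.

\begin{lemma}\label{L:unique}
For nonresonant $a$, two mixed bases of a system differ by a constant diagonal right factor.
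\end{lemma}

\begin{proof}
If $W'=WK$, then $Km_l'=m_lK$. For both $m_R$ and $m_R'$, the eigenspaces belonging to the first $j$ entries of $D_R$ span $\C^j\times\{0\}$. So $K$ is upper triangular. The same argument with $m_L$ shows that it is lower triangular.
\end{proof}

\begin{theorem}\label{T:basis}
A family \eqref{E:pre} has a unique normalized mixed basis $W$ depending holomorphically on $a\in S$. As $a\to0$, $W(x_0)$ tends to $H_D(x_0)F_D(x_0)$, and $(C_R,C_L)$ tends to the Stokes matrices of the system at $\eps=0$.

If $R$ is bounded and holomorphic in a further parameter $c$, then $W$ and the $C_l$ are holomorphic in $(a,c)$, and the limits are locally uniform in $c$.
\end{theorem}

\begin{proof}
\emph{Step 1: a strip.} Since $\gamma<\beta<\frac\pi2$, there is $\delta>0$ such that $S$ is covered by the two sectors
\[
S_\theta=\{a\in S:\ \Re(e^{i\theta}a)>\delta|a|\},\qquad\theta=\pm\beta .
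\]
Let $a\in S_\theta$. The lines of direction $e^{i\theta}$ that cross the gate and miss the holes sweep out an open strip $\Sigma\subset\Gamma$, which contains $t_0$. Along each of them, $x$ runs from $x_R$ to $x_L$. The distance $d$ from such a line to $p\Z$ satisfies $N<d\le|p|/2$. On the \emph{central line}, the one through $-p/2$, we have $d\ge\delta|p|/2$.

If $s$ is arc length along a line, measured from the gate, then $\Delta\ge\max(d,\delta|s|)$. By \eqref{E:xdot}, the image of the line has length
\begin{equation}\label{E:length}
\int|dx|\le\int_{\mathbb R}\frac{4\,ds}{\max(d,\delta|s|)^2}=\frac{16}{\delta d}.
\end{equation}
Put $f_{ij}=f_i/f_j$. By \eqref{E:kappa}, for $i<j$ the function $\log|f_{ij}|$ increases along each line with slope at least $\kappa$.

\emph{Step 2: the integral equation.} The matrix $W=HF$ is a solution if and only if
\begin{equation}\label{E:H}
\dot H=[\Lambda,H]+\dot x\,RH .
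\end{equation}
Consider the equation
\[
H_{ij}(t)=I_{ij}+\int^t\frac{f_{ij}(t)}{f_{ij}(\tau)}\,(RH)_{ij}(\tau)\,\dot x(\tau)\,d\tau .
\]
The integral is taken along the line through $t$, starting from its $x_L$ end if $i<j$ and from its $x_R$ end if $i\ge j$. The quotient then has modulus at most $1$. By \eqref{E:length}, the integral operator has norm at most $16\sup|R|/(\delta d)$ on bounded functions on each line. This is less than $\frac14$ if $N$ is large. The Neumann series therefore gives a solution with $|H-I|\le\frac13$ and
\begin{equation}\label{E:est}
H=I+O(1/d)\qquad\text{on }\Sigma,\text{ uniformly in }a\text{ and }c.
\end{equation}
Writing $\tau=t+se^{i\theta}$, we see that each term of the series is holomorphic in $(t,a,c)$. Differentiating along the lines gives \eqref{E:H}.

We normalize $H$ by multiplying it on the right by the inverse of the diagonal part of $H(-p/2)$. This factor is $I+O(a)$, so \eqref{E:est} still holds, $H^{-1}$ is bounded, and the $|H_{jj}|$ are bounded below. The solution $W=HF$ extends from $\Sigma$ to $\Gamma$.

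\emph{Step 3: $W$ is a mixed basis.} Fix $a$ and put $C_l=m_lD_l^{-1}$. On $\Pi_l$,
\begin{equation}\label{E:stokes}
H(t-p)=H(t)\,F(t)C_lF(t)^{-1}.
\end{equation}
Let $t$ tend to the $x_R$ end of the central line. The segments $[t,t-p]$ have fixed length and lie in $\Pi_R$, where \eqref{E:H} is linear with bounded coefficients. So $H$ stays bounded on these segments. By \eqref{E:stokes}, the entries $(C_R)_{ij}f_{ij}(t)$ are bounded. As $|f_{ij}|\to\infty$ for $i>j$, the matrix $C_R$ is upper triangular.

Next, $f_{ij}\to0$ for $i<j$, so \eqref{E:stokes} gives $H_{jj}(t-p)=H_{jj}(t)(C_R)_{jj}+o(1)$. On the other hand, $\dot H_{jj}=\dot x(RH)_{jj}$ tends to $0$ uniformly on the segments, so $H_{jj}(t-p)=H_{jj}(t)+o(1)$. Hence $(C_R)_{jj}=1$. The other end of the line gives the claim for $C_L$.

By Lemma \ref{L:unique}, a normalized mixed basis is unique for nonresonant $a$. By continuity, this proves the uniqueness statement. It also shows that the two choices of $\theta$ give the same $W$ on $S_\beta\cap S_{-\beta}$.

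\emph{Step 4: the limit.} As $a\to0$ in $S_\theta$, the strips exhaust the half-plane $\Im(e^{-i\theta}t)<-N$, which $-1/t$ maps into $\Omega_D$. By Montel's theorem, it suffices to identify each limit $H^*$ of a subsequence. Such a limit solves \eqref{E:H} for $\eps=0$, so $H_D^{-1}H^*=F_DKF_D^{-1}$ with $K$ constant. By \eqref{E:est}, the left side is uniformly close to $I$ on distant lines of direction $e^{i\theta}$. Each $f_{ij}$ with $i\ne j$ is unbounded on these lines, so $K$ is diagonal, and then $K=I$.

Thus $W(x_0)$ converges, locally uniformly in $c$ by Vitali's theorem. Continuation along $|x|=|x_0|$ is holomorphic in $\eps$ at $0$, so $M$ tends to the matrix \eqref{E:M0}. By \eqref{E:gauss}, the $C_l$ tend to the Stokes matrices.
\end{proof}

We call $(C_R,C_L)$ the \emph{unfolded Stokes collection} of the family.

\begin{remark}
In \cite{LR}, the parameter is $\sqrt{\hat\eps}=-a$, and the sector is one of those allowed here. The basis $W_D$ of that paper has the same normalization as $W$, and its monodromy matrices are $\hat C_l\hat D_l$ \cite[\S\S4.6, 4.8]{LR}. By Lemma \ref{L:unique} it equals $W$. So the invariants, as well as their equivalence relation, are exactly those of \cite{LR}.
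\end{remark}

\subsection{The auto-intersection relation}
On $S_\cap$ we have $\tilde p=-\bar p$ and $\bar\Pi_R=\tilde\Pi_L$. This domain, which we call $\Pi$, contains $t_0$, and $\bar F=\tilde F$ on it. Since $|\arg(-\bar p)|<\gamma$, formulas \eqref{E:kappa} and \eqref{E:D} give
\begin{equation}\label{E:eta}
\tilde D_L=\bar D_R^{-1},\quad \tilde D_R=\bar D_L^{-1},\quad
\left|\frac{(\bar D_l)_{jj}}{(\bar D_l)_{ii}}\right|\le\eta:=e^{-\kappa\pi/|a|}\quad(i<j).
\end{equation}
In particular, $S_\cap$ contains no resonant value.

For an arbitrary collection, put $m_l=C_lD_l$ and $M=m_Lm_R^{-1}$. Over $S_\cap$, let $T_l$ be the unipotent triangular matrix such that $T_l^{-1}m_lT_l=D_l$.

\begin{definition}[{\cite[\S4.10]{LR}}]
A collection satisfies the \emph{auto-intersection relation} if there are holomorphic diagonal matrices $Q_D,Q_U=I+O(\eps)$ on $S_\cap$ such that
\begin{equation}\label{E:auto}
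Q_D\,\bar D_R\bar T_R^{-1}\bar T_L\bar D_R^{-1}=\tilde T_L^{-1}\tilde T_R\,Q_U .
\end{equation}
\end{definition}

\begin{lemma}\label{L:G}
For any collection, $\bar T_R$ and $\tilde T_L$ are $I+O(\eta)$. The auto-intersection relation holds if and only if there is a holomorphic matrix $G=I+O(\eps)$ on $S_\cap$ such that
\begin{equation}\label{E:G}
G\,\bar m_R\,G^{-1}=\tilde m_L^{-1},\qquad G\,\bar M\,G^{-1}=\tilde M .
\end{equation}
In that case the collection is tame, and every equivalent collection satisfies the relation.
\end{lemma}

\begin{proof}
Put $Y=T_l-I$ and $Y'=D_lYD_l^{-1}$. The equation defining $T_l$ reads $I+Y=C_l(I+Y')$, and $C_l^{\pm1}$ is bounded. By \eqref{E:eta}, $|Y|\le\eta|Y'|$ in the cases of $\bar T_R$ and $\tilde T_L$. So in these cases $Y'=O(1)$ and $Y=O(\eta)$. In the case of $\bar T_L$ we have $|Y'|\le\eta|Y|$, so $Y'=O(\eta)$. With \eqref{E:D}, this gives $\bar D_R\bar T_L\bar D_R^{-1}=I+O(\eta)$.

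Each $D_l$ has distinct eigenvalues. Hence the first equation of \eqref{E:G} says that
\begin{equation}\label{E:GQ}
G=\tilde T_L\,Q_D\,\bar T_R^{-1}\qquad\text{with $Q_D$ diagonal}.
\end{equation}
Then $G=I+O(\eps)$ if and only if $Q_D=I+O(\eps)$. Given the first equation, the second is equivalent to $(G\bar m_R)\bar m_L(G\bar m_R)^{-1}=\tilde m_R^{-1}$. This in turn says that
\[
G\,\bar m_R\bar T_L\bar D_R^{-1}=\tilde T_R\,Q_U\qquad\text{with $Q_U$ diagonal}.
\]
Substituting \eqref{E:GQ} turns this equation into \eqref{E:auto}. If $G=I+O(\eps)$, its left side is $G\bar C_R(\bar D_R\bar T_L\bar D_R^{-1})=\bar C_R+O(\eps)$. Comparing diagonals then gives $Q_U=I+O(\eps)$. This proves the equivalence.

Finally, \eqref{E:G} shows that $M$ is tame, and so are its Gauss factors $C_l$. Conjugating the collection by a tame $K$ replaces $G$ by $\tilde KG\bar K^{-1}=I+O(\eps)$.
\end{proof}

\begin{proposition}\label{P:nec}
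The unfolded Stokes collection of a family \eqref{E:pre} satisfies the auto-intersection relation, and $W(x_0)$ is tame. The estimates are locally uniform in a further parameter $c$.
\end{proposition}

\begin{proof}
The matrices $\bar W$ and $\tilde W$ solve the same system, so $\bar W=\tilde WG$ on $\Pi$. Comparing their monodromies under $t\mapsto t-\bar p$ and along the circle gives \eqref{E:G}, hence \eqref{E:GQ}. Both assertions will follow once we show that $Q_D=I+O(\eps)$.

On the central line, $x$, $H-I$ and the length \eqref{E:length} are all $O(a)$. Integrating $dH_{jj}=(RH)_{jj}\,dx$ from $x=0$, we find that along this line
\begin{equation}\label{E:end}
\lim_{x\to x_l}H_{jj}=1+R_{jj}(0,0)\,x_l+O(\eps).
\end{equation}
The matrices
\[
\bar\Phi=\bar W\bar T_RF^{-1}=\bar H\cdot F\bar T_RF^{-1},\qquad
\tilde\Phi=\tilde W\tilde T_LF^{-1}=\tilde H\cdot F\tilde T_LF^{-1}
\]
are periodic on $\Pi$ and satisfy $\bar\Phi=\tilde\Phi Q_D$. By Lemma \ref{L:fuchs}, applied to the system and its model, they are holomorphic at $\bar a=\bar x_R=\tilde x_L$. Approach this point along the central lines for $\bar a$ and for $\tilde a$, respectively. Then $F\bar T_RF^{-1}$ and $F\tilde T_LF^{-1}$ tend to $I$, since the $T_l$ are unipotent and triangular. By \eqref{E:end}, both $\bar\Phi_{jj}(\bar a)$ and $\tilde\Phi_{jj}(\bar a)$ equal $1+R_{jj}(0,0)\bar a+O(\eps)$. Hence $Q_D=I+O(\eps)$.
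\end{proof}

\subsection{The classification theorem}

\begin{lemma}\label{L:wasow}
Let $E(\eps,x)$ be a holomorphic $q\times q$ matrix for small $\eps$ and $x\in\D_r$. Suppose that, for a sequence of nonzero values $\eps_k\to0$, the system $(x^2-\eps)v'=Ev$ has solutions $v_k$ holomorphic on $\D_r$, with $v_k(x_0)\to u_0$. Then it has a solution $v(\eps,x)$, holomorphic for small $\eps$ and $|x|\le|x_0|$, with $v(0,x_0)=u_0$.
\end{lemma}

\begin{proof}
Continue the solution with value $u\in\C^q$ at $x_0$ once along the circle $|x|=|x_0|$. It extends holomorphically to the disk if and only if it returns to $u$ and $\oint x^jv\,dx=0$ for all $j\ge0$. These conditions are linear forms in $u$, with coefficients holomorphic in $\eps$ on a fixed disk.

The germs of these forms generate a submodule of a free module of rank $q$ over the principal ideal domain $\C\{\eps\}$. By the theorem on elementary divisors, the free module has a basis of forms $e_1,\dots,e_q$ such that the submodule is generated by $\eps^{n_1}e_1,\dots,\eps^{n_s}e_s$. Each generator is a finite combination of the original forms. So $e_i(\eps_k)v_k(x_0)=0$ for $i\le s$ and large $k$, and in the limit $e_i(0)u_0=0$.

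Define a holomorphic germ $u(\eps)$ by $e_i(\eps)u(\eps)=e_i(0)u_0$ for $1\le i\le q$. Then $u(0)=u_0$. All the original forms vanish on $u(\eps)$ as germs, hence on a common disk. The corresponding solution is holomorphic in $(\eps,x)$ by Cauchy's formula.
\end{proof}

\begin{theorem}\label{T:class}
For two families \eqref{E:pre} with the same model, the following are equivalent:
\begin{enumerate}
\item they are analytically equivalent;
\item their unfolded Stokes collections are equivalent;
\item there are nonresonant values $a_k\to0$ in $S$, and diagonal matrices $K_k$ with an invertible limit, such that $C^2_l(a_k)=K_kC^1_l(a_k)K_k^{-1}$ for $l=R,L$.
\end{enumerate}
In particular, a family is equivalent to its model precisely when $C_R=C_L=I$.
\end{theorem}

\begin{proof}
Let $B^i$ be the matrices of the two families, and $W^i$ their normalized mixed bases.

(1)$\Rightarrow$(2). Let $P$ be an equivalence, and take $r$ so small that it is defined for $x\in\D_r$. Then $PW^1$ is a mixed basis of the second family. By Lemma \ref{L:unique} and continuity, $PW^1=W^2K$ with $K$ diagonal, and so $C^2_l=KC^1_lK^{-1}$. Evaluating at $x_0$ and using Proposition \ref{P:nec}, we see that $K$ is tame with invertible limit.

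(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). At $a=a_k$, the matrices $W^2K_k$ and $W^1$ have the same monodromy. By Lemma \ref{L:fuchs}, $P_k=W^2K_k(W^1)^{-1}$ is holomorphic on $\D_r$. It solves the linear system
\[
(x^2-\eps)P'=B^2P-PB^1,
\]
and $P_k(x_0)$ has an invertible limit by Theorem \ref{T:basis}. Lemma \ref{L:wasow} gives a holomorphic solution $P(\eps,x)$ with $P(0,x_0)$ invertible. Since the models agree, $(\det P)'=\tr(R^2-R^1)\det P$, an equation without singular points. Hence $\det P(0,0)\neq0$, and $P$ is an equivalence.

The last assertion follows because the model has $W=F$.
\end{proof}

\section{Realization of the invariants}\label{S:real}

We fix a model $\Lambda$ and a collection $C=(C_R,C_L)$. As in \cite[Theorems 5.1 and 5.2]{LR}, the realization is done first over $S$ and then over a full neighborhood of $\eps=0$.

\begin{theorem}\label{T:local}
There is a system $(x^2-\eps)y'=A(a,x)y$ with model $\Lambda$, holomorphic on $S\times\D_r$ and converging uniformly as $a\to0$, which has a normalized mixed basis $W$ with monodromy matrices $C_lD_l$. If $C$ is tame, then so are $W(x_0)$ and $A$, uniformly in $x$.
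\end{theorem}

\begin{theorem}\label{T:global}
The collection $C$ is equivalent to the unfolded Stokes collection of a family \eqref{E:pre}, holomorphic in $(\eps,x)$ at the origin and with model $\Lambda$, if and only if it satisfies the auto-intersection relation.
\end{theorem}

\subsection{Proof of Theorem \ref{T:local}}
Let $c^0$ be the limit of $C$. Take $R(c,x)$ from Proposition \ref{P:versal}, applied to $\Lambda_0(0)$ and $\Lambda_1(0)$. Consider the family
\begin{equation}\label{E:versal}
(x^2-\eps)y'=\big(\Lambda(\eps,x)+(x^2-\eps)R(c,x)\big)y,
\end{equation}
and let $\sigma(a,c)$ be its unfolded Stokes collection. By Theorem \ref{T:basis}, $\sigma(a,c)\to c$ as $a\to0$, uniformly on some ball $|c-c^0|\le2b$. By Cauchy's estimates, if $\rho$ is small, the map
\[
c\longmapsto c-\sigma(a,c)+C(a)
\]
is a $\frac12$-contraction of the ball $|c-c^0|\le b$ into itself. Its fixed point $c(a)$ is holomorphic on $S$, tends to $c^0$, and satisfies $\sigma(a,c(a))=C(a)$. We obtain $A$ and $W$ by putting $c=c(a)$ in \eqref{E:versal} and in its normalized mixed basis.

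If $C$ is tame, the contraction property and Proposition \ref{P:nec} give
\[
\tfrac12|\bar c-\tilde c|\le|\sigma(\bar a,\bar c)-\sigma(\tilde a,\bar c)|+|\bar C-\tilde C|=O(\eps).
\]
So $c(a)$ and $A$ are tame. The value at $x_0$ of the normalized mixed basis of \eqref{E:versal} is tame uniformly in $c$, and it is Lipschitz in $c$ by Cauchy's estimates. Hence $W(x_0)$ is tame. \qed

\subsection{Proof of Theorem \ref{T:global}}
The relation is necessary by Proposition \ref{P:nec} and Lemma \ref{L:G}. Conversely, suppose that it holds, and take $G$ as in Lemma \ref{L:G}. The collection is tame, so Theorem \ref{T:local} gives tame $A$ and $W(x_0)$.

\emph{Comparison over $S_\cap$.} Put $P=\tilde WG\bar W^{-1}$. By \eqref{E:G}, this matrix has trivial monodromy around $\bar a$ and along the circle $|x|=|x_0|$. These two loops generate the fundamental group. By Lemma \ref{L:fuchs}, $P$ is holomorphic and invertible on $\D_r$, and by Cauchy's formula it is holomorphic in $(\eps,x)$. It carries the system $\bar A$ to the system $\tilde A$, so
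\[
(x^2-\eps)(P-I)'=\tilde A(P-I)-(P-I)\bar A+(\tilde A-\bar A).
\]
Both $P(x_0)-I$ and $\tilde A-\bar A$ are $O(\eps)$. By Gronwall's inequality, $P-I=O(\eps)$ on the circle. By the maximum principle, the same estimate holds inside it.

\emph{Correction to a uniform family.} Cover $S$ by two subsectors, containing the values $\bar a$ and $\tilde a$ respectively, which overlap slightly around $\arg a=0$. Their images $U_1,U_2$ in the $\eps$-plane meet in $S_\cap$ and in a sector around the positive axis. Apply Lemma \ref{L:split} with $z=\eps$, $w=x$ and $k=0$, taking $g=P$ on the first component and $g=I$ on the second. We get an invertible holomorphic matrix $J(a,x)$, for $a\in S$ and $|x|<|x_0|$, such that
\[
\bar J=\tilde JP,\qquad J\to I\ \text{ uniformly as }a\to0 .
\]
In particular, $J$ is tame. The change $y\mapsto Jy$ transforms $A$ into
\[
B=JAJ^{-1}+(x^2-\eps)J'J^{-1},
\]
and $\bar J=\tilde JP$ gives $\bar B=\tilde B$. Thus $B$ is a single-valued function of $\eps$ with a limit at $\eps=0$. It is therefore holomorphic in $(\eps,x)$ at the origin.

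\emph{The invariants of $B$.} The matrix $B(\eps,x_l)$ is conjugate to $\Lambda(\eps,x_l)$, so the model of $B$ is $\Lambda$. Let $y\mapsto V(\eps,x)y$ put $B$ in prenormal form, and let $W^*$ be the normalized mixed basis of the resulting family. Then $VJW$ is also a mixed basis of this family, with monodromy matrices $C_lD_l$. By Lemma \ref{L:unique} and continuity, $VJW=W^*K$ with $K$ diagonal.

Evaluate this identity at a fixed point of the segment $(0,x_0)$ close to $0$. There $W$ is still tame, because continuation of the solutions of \eqref{E:versal} along the segment is holomorphic in $(\eps,c)$. So all the other factors are tame with invertible limits, and the same is true of $K$. The unfolded Stokes collection of the family is $KC_lK^{-1}$, which is equivalent to $C$. \qed

\subsection{Summability}
The following result of \cite{LR} was not needed above, but it is now immediate.

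\begin{corollary}
The unfolded Stokes collection of a family is equivalent to one that is $\frac12$-summable in $\eps$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:split} as above to each diagonal entry of $Q_D$. This gives a tame diagonal matrix $K\to I$ with $\bar K=\tilde KQ_D$. Conjugating the collection by $K$ replaces $G=Q_D+O(\eta)$ by $I+O(\eta)$. By \eqref{E:G} and \eqref{E:gauss}, the new collection satisfies $\bar C_l-\tilde C_l=O(\eta)$. The Ramis--Sibuya theorem \cite{Lo} now applies: a bounded holomorphic function on a sector of opening greater than $2\pi$, whose two determinations differ by $O(e^{-b/\sqrt{|\eps|}})$ for some $b>0$, is the $\frac12$-sum of its asymptotic series.
\end{proof}

\section{Discussion}

Theorems \ref{T:class} and \ref{T:global} identify the moduli space of the families with a given model: it is the set of equivalence classes of collections that satisfy the auto-intersection relation. Condition (3) of Theorem \ref{T:class} adds that the class of a family is already determined along one sequence of parameter values. For $\mathfrak{sl}_2$-connections, Klime\v s \cite{K2} has a related result, in which the monodromy data are compared over a single domain of parameters.

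We have treated only Poincar\'e rank $1$. The contraction in Theorem \ref{T:local} does not depend on the number of parameters, and it may also shorten the realization in higher rank. Lemma \ref{L:wasow}, however, uses that $\C\{\eps\}$ is a principal ideal domain. In the setting of \cite{HLR}, it would have to be replaced by another argument.

\end{document}
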